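\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\begin{document}

\title{On the Classification and the Multiplicity of Non-radial Adiabatic Oscillations of Self-gravitating Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\newtheorem{Notation}{Notation}
\numberwithin{equation}{section}

\begin{abstract}
Linear adiabatic oscillations of a spherical gaseous star are studied with the perturbation of the gravitational potential fully retained. Makino obtained g-modes, that is, eigenvalues accumulating at $0$, under analyticity and smallness conditions. Here these conditions are removed, an isentropic core and envelope are admitted, and the whole spectrum is classified. For each degree $l\geq1$ the non-zero eigenvalues form a two-sided sequence running from $0$ to $+\infty$. With finitely many exceptions, counted over all degrees together, the $n$-th eigenvalue is simple and $n$ is a winding number of its eigenfunction. There is no exception for $l=1$. For $l\geq2$ exceptions do occur: stably stratified stars with any prescribed finite number of double g-mode eigenvalues are constructed.\\

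Key Words and Phrases. Gaseous star. Gravity mode. Cowling classification. Oscillation theorem. Multiple eigenvalue.

2020 Mathematics Subject Classification. 35P05, 35Q85, 34C10, 34L05, 85A30.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $v$, pressure $P$ and specific entropy $S$ of a star in adiabatic motion obey the Euler-Poisson equations
\begin{gather*}
\partial_t\rho+\mathrm{div}(\rho v)=0,\qquad \rho(\partial_t+v\cdot\nabla)v+\nabla P+\rho\nabla\Phi=0,\\
(\partial_t+v\cdot\nabla)S=0,\qquad \triangle\Phi=4\pi\mathsf G\rho,
\end{gather*}
where $\Phi$ is the Newtonian potential. Our setting is that of T. Makino \cite{M}.

\begin{Assumption}
$P=\rho^\gamma\exp(S/\mathsf C_V)$ with $1<\gamma<2$. The background is a spherically symmetric equilibrium which is admissible: $\{\rho>0\}$ is a ball $B_R$; $\rho^{\gamma-1},S,\Phi\in C^\infty(B_R)\cap C^{3,\alpha_0}(\overline{B_R})$ for some $\alpha_0>0$; $\rho'/r$ and $P'/r$ are negative on $[0,R[$; and $(\rho^{\gamma-1})'(R)<0$.
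\end{Assumption}

\begin{Notation}
From now on $\rho,P,S,\Phi$ refer to the equilibrium, and $'=d/dr$. The degree $l$ is a positive integer. We write
\begin{gather*}
\kappa=4\pi\mathsf G,\quad \nu=\frac1{\gamma-1},\quad k=\sqrt{l(l+1)},\quad g=\Phi',\quad \mathsf c^2=\frac{\gamma P}{\rho},\\
\varpi=P^{1/\gamma},\qquad a=\frac{S'}{\gamma\mathsf C_V},\qquad b=\frac g{\mathsf c^2},\qquad \mathscr N^2=ag .
\end{gather*}
\end{Notation}

Thus $\mathscr N$ is the Brunt-V\"ais\"al\"a frequency. We have $g/r,a/r\in C^1([0,R])$, $g/r>0$, $\mathsf c^2\asymp R-r$, $\rho\asymp\varpi\asymp(R-r)^\nu$ with $\nu>1$, and
\begin{equation}\label{eq}
\rho'=-(a+b)\rho,\quad \varpi'=-b\varpi,\quad (\log\mathsf c^2)'=a-(\gamma-1)b,\quad g'=\kappa\rho-\frac{2g}r .
\end{equation}

For a displacement $V^rY_{lm}e_r+V^h\nabla_sY_{lm}$, where $\nabla_s$ is the gradient on the unit sphere, the linearized equation is $\partial_t^2\vec V+\vec L_l\vec V=0$. Here $\vec V=(V^r,V^h)$ and
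\begin{gather}
\vec L_l\vec V=\Big(\frac{(\delta P)'+g\,\delta\rho}{\rho}+(\delta\Phi)',\ \frac1r\Big(\frac{\delta P}\rho+\delta\Phi\Big)\Big),\label{L}\\
\delta\rho=-\frac{(r^2\rho V^r)'}{r^2}+\frac{k^2\rho V^h}r,\qquad \delta P=\mathsf c^2(\delta\rho-\rho aV^r),\nonumber\\
\delta\Phi=-\kappa\mathcal H_l\delta\rho,\qquad \mathcal H_lf(r)=\frac1{2l+1}\int_0^R\frac{\min(r,s)^l}{\max(r,s)^{l+1}}f(s)s^2ds.\nonumber
\end{gather}
We regard $\vec L_l$ as the Friedrichs extension in the space $\mathfrak X_l$ with norm $\|\vec V\|^2=\int_0^R(|V^r|^2+k^2|V^h|^2)\rho r^2dr$. Multiplicities always refer to this operator, so the trivial degeneracy in $m$ is not counted.

The main theorem of \cite[Section 5.1]{M} gives a sequence of positive eigenvalues tending to $0$, the g-modes. It assumes
\begin{equation}\label{M}
\inf_{0<r<R}\mathscr N^2/r^2>0,
\end{equation}
convergent expansions of the equilibrium at $r=0,R$, and three smallness conditions, which are verified there for rescaled equilibria and large $l$. It does not tell whether these eigenvalues are simple, whether they are all the small eigenvalues, or how their eigenfunctions oscillate.

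Our purpose is to answer these questions for all degrees. We need only the following hypothesis, which says that the star has one stably stratified zone.

\begin{Assumption}\label{A}
$\mathscr N^2\geq0$, and there are $0<r_-\leq r_+\leq R$ such that $\mathscr N^2$ is non-decreasing on $[0,r_-]$, positive on $[r_-,r_+]$ and non-increasing on $[r_+,R]$.
\end{Assumption}

Since $\mathscr N^2/r^2\in C^1([0,R])$, \eqref{M} implies Assumption \ref{A} with $r_+=R$. Oscillation will be measured as follows.

\begin{Definition}
Let $\vec V$ be real, continuous and without zeros on $]0,R]$, and let $\Theta$ be a continuous argument of $V^r+\sqrt{-1}\,kV^h$.

1) $\vec V$ has order $n\in\mathbb Z$ if $r^{1-l}\vec V$ has a non-zero limit at $r=0$ and $|\Theta(R)-\Theta(+0)-n\pi|<\pi/2$.

2) Suppose $V^r\neq0$ for small $r$ and at $r=R$. Changing the sign of $\vec V$ if necessary, take $|\Theta|<\pi/2$ for small $r$. Then $\mathrm{ind}\,\vec V$ is the integer $n$ with $|\Theta(R)-n\pi|<\pi/2$.
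\end{Definition}

The order is the number of half turns of $\vec V$, rounded to the nearest integer. The index counts the nodes of $V^r$ with signs, and is the classical label of Eckart, Scuflaire and Osaki \cite{E,Sc,O}. It is known to enumerate the modes in Cowling's approximation \cite{C}, in which $\delta\Phi$ is dropped. For the full fourth order problem with $l\geq2$ its use rests on numerical experience, see \cite[Section 4.2.1]{HC}. M. Takata reduced the case $l=1$ to second order \cite{T05,T06}, and for general $l$ proposed another label, designed to allow for possible degeneracy \cite{T12}. We know of no earlier example of such a degeneracy. The recent work \cite{LWZ} on non-isentropic stars is devoted to stability criteria.\\

The plan of the article is as follows.

Section 2 shows that the non-zero spectrum is discrete, and Section 3 turns the eigenvalue problem into a system of ordinary differential equations. Section 4 treats Cowling's approximation and the case $l=1$, where the classification has no exception (Theorem \ref{Th1}). Section 5 contains the main result, Theorem \ref{Th2}: {\it for every $l\geq2$ the non-zero eigenvalues form a sequence $(\lambda_{l,n})_{n\in\mathbb Z}$ running from $0$ to $+\infty$, and there is a constant $\Lambda$, independent of $l$, such that each $\lambda_{l,n}$ outside $[l(l+1)/\Lambda,\Lambda]$ is simple and has an eigenfunction of order $n$.} This interval is empty for large $l$, so only finitely many pairs $(l,n)$ are left out. One would like to leave out none. Section 6 shows that this is impossible: {\it double g-mode eigenvalues occur for every $l\geq2$, in any finite number, even under \eqref{M}} (Theorem \ref{Th3}).

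\section{Spectrum of $\vec L_l$ away from $0$}

For $0\leq\tau\leq1$ let $\vec L_l^\tau$ be the operator \eqref{L} with $\tau\delta\Phi$ in place of $\delta\Phi$. By \cite[Section 4.2]{M}, its quadratic form is $Q_\tau=Q_0-\tau W$, where
\[
Q_0[\vec V]=\int_0^R\Big(\frac{|\delta P|^2}{\rho\mathsf c^2}+\rho\mathscr N^2|V^r|^2\Big)r^2dr,\qquad W[\vec V]=\kappa\int_0^R(\mathcal H_l\delta\rho)\overline{\delta\rho}\,r^2dr .
\]
The form $W\geq0$ is bounded on $\mathfrak X_l$. The form domain $\mathfrak W$ is the completion of $C_0^\infty([0,R[)$ for the squared norm $\|\vec V\|^2+\int|\delta P|^2(\rho\mathsf c^2)^{-1}r^2dr$, and $\vec V\mapsto\delta\rho$ is bounded from $\mathfrak W$ to $L^2(r^2dr)$. The definition of $\delta P$ can be written as
\begin{equation}\label{div}
(r^2\varpi V^r)'=\varpi\Big(k^2rV^h-\frac{r^2\delta P}{\rho\mathsf c^2}\Big).
\end{equation}
Integration from $R$ and the Schwarz inequality give, first on $C_0^\infty$ and then on $\mathfrak W$,
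\begin{equation}\label{trace}
|V^r(r)|\leq C(R-r)^{-\nu/2}\|\vec V\|_{\mathfrak W}\qquad(R/2\leq r<R).
\end{equation}

\begin{Lemma}\label{Schur}
The function $q_0=-\kappa\rho'/g$ is bounded, and the norm of $q_0^{1/2}\mathcal H_lq_0^{1/2}$ in $L^2(r^2dr)$ is at most $3/(2l+1)$. If $\mathscr N^2\geq0$, then $W\leq\frac3{2l+1}Q_0$, and hence $\vec L_l^\tau\geq0$.
\end{Lemma}

Proof. Boundedness follows from admissibility. Integration by parts gives $\mathcal H_1(q_0g)=g$, and the kernel of $\mathcal H_l$ is at most $3/(2l+1)$ times that of $\mathcal H_1$. Schur's test with the function $q_0^{1/2}g$ gives the norm bound. If $a\geq0$, the Schwarz inequality applied to $\delta\rho=\delta P/\mathsf c^2+\rho aV^r$ yields
\[
\kappa|\delta\rho|^2\leq q_0\Big(\frac{|\delta P|^2}{\rho\mathsf c^2}+\rho\mathscr N^2|V^r|^2\Big),
\]
which proves the rest. $\square$

\begin{Lemma}\label{ess}
For every admissible equilibrium, the essential spectrum of $\vec L_l^\tau$ in $\mathfrak X_l$ is contained in $\{0\}$.
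\end{Lemma}

Proof. Let $\|\vec V_j\|=1$, $\vec V_j\rightharpoonup0$ and $(\vec L^\tau_l-\lambda)\vec V_j\to0$. Then $Q_\tau[\vec V_j]\to\lambda$, so $\vec V_j\rightharpoonup0$ in $\mathfrak W$. Since $\mathcal H_l$ is compact, $W[\vec V_j]\to0$. With $f_j=\delta P_j/\varpi$ we have
\[
\vec L_l^0\vec V_j=\frac\varpi\rho\Big(f_j',\frac{f_j}r\Big)+(\mathscr N^2V_j^r,0),
\]
so $f_j'$ and $f_j/r$ are bounded in $L^2(\rho r^2dr)$. By this and \eqref{div}, $f_j$ and $V_j^r$ are bounded in $H^1_{\rm loc}(]0,R[)$, and they tend to $0$ locally uniformly. The part of $Q_0[\vec V_j]$ over $]0,\delta[$ is $O(\delta^2)$, since $\mathscr N^2=O(r^2)$. Near $R$ we have $|f_j|\leq C(R-r)^{(1-\nu)/2}$ and \eqref{trace}, so the integrand is uniformly bounded there. Hence $Q_0[\vec V_j]\to0$ and $\lambda=0$. $\square$\\

In particular the eigenfunctions, those of the kernel included, are complete in $\mathfrak X_l$. This point was left in doubt at the end of \cite{M}. For earlier results of this kind see \cite{B,IST}.

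\section{The eigenvalue problem as a system of ordinary differential equations}

Let $\lambda\neq0$ be real. Put $\phi=\tau\delta\Phi$ and $w=\lambda rV^h-gV^r-\phi$. The second component of $\vec L_l^\tau\vec V=\lambda\vec V$ says that $\delta P=\rho(w+gV^r)$, and the problem becomes
\begin{subequations}\label{S}
\begin{align}
&r(V^r)'=-2V^r+k^2V^h-rw/\mathsf c^2,\label{Sa}\\
&r(V^h)'=V^r-V^h+aw/\lambda,\label{Sb}\\
&r^{-2}\big((r^2\phi')'-k^2\phi\big)=\tau\kappa\,\delta\rho,\qquad\delta\rho=\rho w/\mathsf c^2-\rho'V^r.\label{Sc}
\end{align}
\end{subequations}
We view this as a first order system for $\mathbf y=(V^r,V^h,\phi/r,\phi')$. It implies
\begin{equation}\label{w}
(\rho w)'=\rho\Big[\Big(\lambda+\frac{4g}r-\kappa\rho\Big)V^r-\frac{k^2g}rV^h-\phi'\Big].
\end{equation}
We shall use Levinson's theorem \cite[Theorem 1.3.1]{Ea} in the following form. If a constant matrix $\mathbf A$ has a basis of eigenvectors $\mathbf e_j$ with eigenvalues $\mu_j$, then $r\mathbf y'=(\mathbf A+O(r))\mathbf y$ has a fundamental system $r^{\mu_j}(\mathbf e_j+o(1))$ as $r\to0$.

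\begin{Lemma}\label{ends}
1) The solutions with $\mathbf y=O(r^{l-1})$ at $0$ form a plane $\mathcal S_0$. On it $r^{1-l}\mathbf y\to(lC_1,C_1,C_2,lC_2)$, and $C_1,C_2$ are linear coordinates. No other solution is in $L^2(r^2dr)$ near $0$.

2) The solutions bounded near $R$ form a 3-dimensional space $\mathcal B$. They are continuous at $R$ with $w(R)=0$, and $(V^h,\phi,\phi')(R)$ are linear coordinates.

In both cases, for fixed coordinates, $r^{1-l}\mathbf y$ depends continuously on $(\lambda,\tau)$, uniformly up to the end point concerned.
\end{Lemma}

Proof. 1) We have $r\mathbf y'=(\mathbf A+r\mathbf B(r))\mathbf y$ with $\mathbf B$ bounded near $0$ and
\[
\mathbf A=\begin{bmatrix}-2&k^2\\1&-1\end{bmatrix}\oplus\begin{bmatrix}-1&1\\k^2&-2\end{bmatrix}.
\]
Each block has the eigenvalues $l-1$ and $-l-2$, so Levinson's theorem applies. On $\mathcal S_0$ the function $\mathbf u=r^{1-l}\mathbf y$ is obtained by iteration from
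\begin{equation}\label{V0}
\mathbf u(r)=\mathbf u(0)+\int_0^r(r/s)^{\mathbf A-l+1}\mathbf B(s)\mathbf u(s)ds,
\end{equation}
whose kernel is bounded.

2) By \eqref{div}, for bounded solutions \eqref{Sa} is equivalent to
\begin{equation}\label{VR}
V^r(r)=\frac1{r^2\varpi(r)}\int_r^R\varpi\Big(\frac{s^2}{\mathsf c^2}(\lambda sV^h-\phi)-k^2sV^h\Big)ds .
\end{equation}
Since $\varpi/\mathsf c^2=-\varpi'/g$, the right-hand side is bounded by $C\sup_{[r,R]}(|V^h|+|\phi|)$. In \eqref{Sb}, \eqref{Sc} all coefficients are bounded near $R$. Inserting \eqref{VR} into them, we get a Volterra equation for $(V^h,\phi,\phi')$ with arbitrary data at $R$. Letting $r\to R$ in \eqref{VR} gives $w(R)=0$. Both iterations converge locally uniformly in the parameters. $\square$\\

Let $\mathcal S_R\subset\mathcal B$ be the plane defined by $R\phi'(R)+(l+1)\phi(R)=0$.

\begin{Proposition}\label{ODE}
The map $\mathbf y\mapsto\vec V$ is an isomorphism of $\mathcal S_0\cap\mathcal S_R$ onto the kernel of $\vec L_l^\tau-\lambda$. In particular the multiplicity of $\lambda\neq0$ is at most $2$.
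\end{Proposition}

Proof. Let $\vec V$ be an eigenfunction. Then $\phi Y_{lm}$ is the potential of an $L^2$ density supported in $\overline{B_R}$. So $\mathbf y\in L^2(r^2dr)$ near $0$, and $\phi$ is $C^1$ at $R$ and satisfies the stated boundary condition. By \eqref{trace}, \eqref{VR} holds and $V^r=O((R-r)^{-p})$ with $p=\nu/2$. Now \eqref{Sb} followed by \eqref{VR} improves $p$ to $\max(p-\frac12,0)$, first for $V^h$ and then for $V^r$. After finitely many steps $\vec V$ is bounded.

Conversely, let $\mathbf y\in\mathcal S_0\cap\mathcal S_R$. Then $\phi=-\tau\kappa\mathcal H_l\delta\rho$, and $\vec V$ is bounded with finite $\mathfrak W$-norm. Cutting $\vec V$ off in layers of width $\delta$ at both ends causes an error $o(1)$ in this norm, because $\delta^{-2}\int\rho\mathsf c^2r^2dr$ over the layers tends to $0$. Hence $\vec V\in\mathfrak W$. The same cut-off shows that $C_0^\infty(]0,R[)$ is dense in $\mathfrak W$, so $\vec V$ is an eigenfunction. $\square$

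\section{Two cases of second order}

In this section and the next we suppose Assumption \ref{A}, and consider $\lambda>0$ and real solutions. The arguments of this section go back to \cite{E,Sc,O,GS} and \cite{T05,T06}. We give the proofs because both end points are singular.

Let $l=1$, $\tau=1$. Following Takata, put
\[
J=1-\frac{\kappa\rho r}{3g},\qquad \eta=\frac{r\phi'-\phi+\kappa\rho rV^r}{3g},\qquad\vec U=\vec V-(\eta,\eta).
\]
For an eigenfunction, $\eta$ is the displacement of the center of mass of the ball of radius $r$. As $1-J$ is the ratio of $\rho(r)$ to the mean density of that ball, $J>0$ on $]0,R]$. Taylor's formula gives $J/r^2=\mathrm{const}+O(r)$, with a positive constant, and $r(a+b)/J\to5$ as $r\to0$. Differentiating with the help of \eqref{eq}, \eqref{S}, \eqref{w}, we find that $r\eta'=(1-J)(U^r+2U^h)$, and that
\[
I=\frac\kappa3r^2\rho w+rg\phi+(g-\lambda r)rg\eta=rg(\lambda rU^h-gU^r-Jw)
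\]
is constant. When $I=0$, the pair $(\xi,u)=(U^r,\lambda rU^h)$ therefore satisfies
\begin{equation}\label{two}
\begin{split}
\xi'&=\Big(\frac{J-3}r+\frac bJ\Big)\xi+\Big(\frac{k^2J}{\lambda r^2}-\frac1{\mathsf c^2J}\Big)u,\\
u'&=\Big(\lambda J-\frac{\mathscr N^2}J\Big)\xi+\Big(\frac{2J-2}r+\frac aJ\Big)u.
\end{split}
\end{equation}
For $\tau=0$ and any $l$ we have $\phi=0$, and \eqref{S} is again \eqref{two}, now with $J\equiv1$ and $\vec U=\vec V$.

\begin{Theorem}\label{Th1}
The non-zero spectrum of $\vec L_1$ is a strictly increasing sequence $(\lambda_{1,n})_{n\in\mathbb Z}$ of simple eigenvalues, with limits $0$ and $+\infty$. The $n$-th eigenfunction satisfies $\mathrm{ind}\,\vec U=n$.
\end{Theorem}

\begin{Proposition}\label{Cow}
Let $l\geq2$. The non-zero spectrum of $\vec L^0_l$ is a strictly increasing sequence $(\lambda^0_{l,n})_{n\in\mathbb Z}$ of simple eigenvalues, with limits $0$ and $+\infty$. The $n$-th eigenfunction has order $n$, and $\lambda_{l,0}^0>\min(g/r)$.
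\end{Proposition}

Proof of both statements. We first define a left and a right solution of \eqref{two}, which are proportional exactly when $\lambda$ is an eigenvalue. For $\tau=0$ they are the elements of $\mathcal S_0$ and $\mathcal S_R$ with $\phi=0$.

For $l=\tau=1$, the kernel of $\mathbf y\mapsto\vec U$ on $\{I=0\}$ is spanned by the solution $\vec V=(1,1)$, $\phi=\lambda r-g$, which lies in $\mathcal S_0$. On $\mathcal S_0$ we have $I=0$ and $\vec U$ is bounded near $0$. So the image of $\mathcal S_0$ is a line, which defines the left solution. Near $0$,
\[
r\vec U'=\Big(-3+\frac1J\begin{bmatrix}-r/\mathsf c^2\\a/\lambda\end{bmatrix}\begin{bmatrix}-g&\lambda r\end{bmatrix}+O(r^2)\Big)\vec U .
\]
The limit matrix has the eigenvalues $-3$ and $2$. Hence the left solution is $r^2(\mathbf e+o(1))$, where the first component of $\mathbf e$ is not zero. As in \eqref{V0}, this holds locally uniformly in $\lambda$. On $\mathcal S_R$ we have $I=\lambda R^2\phi(R)$. So $\mathcal S_R\cap\{I=0\}$ is a line, on which $\eta(R)=0$, and its image defines the right solution. This line lies in $\mathcal S_0$ exactly when the two solutions are proportional.

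In both cases the eigenvalues are thus simple. Let $\theta_0,\theta_R$ be the arguments of $\xi+\sqrt{-1}\,u$ for the two solutions. We can normalize them by $\theta_0(+0)=0$ and $\theta_R(R)=\arctan g(R)$, and they are continuous in $\lambda$. For solutions belonging to $\lambda$ and $\tilde\lambda$,
\[
\Big(\frac{r^2\rho}J(\xi\tilde u-u\tilde\xi)\Big)'=(\tilde\lambda-\lambda)\rho r^2(U^r\tilde U^r+k^2U^h\tilde U^h).
\]
The boundary terms vanish at $0$ for left solutions and at $R$ for right ones. Letting $\tilde\lambda\to\lambda$, we get $\partial_\lambda\theta_0>0>\partial_\lambda\theta_R$ on $]0,R[$.

Fix $[r_1,r_2]\subset\,]0,R[$ on which $\mathscr N^2>0$. The function $\Delta(\lambda)=\theta_0(r_2)-\theta_R(r_2)$ is strictly increasing. For the left solution, the argument $\theta$ of $\xi+\sqrt{-1}\,u/\sqrt\lambda$ is within $\pi/2$ of $\theta_0$, and on $[r_1,r_2]$
\[
\theta'=\sqrt\lambda\Big(J\cos^2\theta+\frac{\sin^2\theta}{\mathsf c^2J}\Big)-\frac1{\sqrt\lambda}\Big(\frac{\mathscr N^2}J\cos^2\theta+\frac{k^2J}{r^2}\sin^2\theta\Big)+O(1).
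\]
Together with the monotonicity of $\theta_0(r_1)$ and $\theta_R(r_2)$, this shows that $\Delta\to-\infty$ as $\lambda\to0$ and $\Delta\to+\infty$ as $\lambda\to\infty$. Define the $n$-th eigenvalue by $\Delta=n\pi$. Then $\theta_0(R)=n\pi+\arctan g(R)$, so $\mathrm{ind}\,\vec U=n$. For $\tau=0$ both $\Theta(+0)$ and $\Theta(R)-n\pi$ lie in $]0,\pi/2[$, so the order is $n$. By Lemmas \ref{Schur} and \ref{ess} there is no other non-zero spectrum.

Finally let $\tau=0$, $l\geq2$ and $\lambda=\lambda_{l,n}^0\leq\min(g/r)$. By \eqref{w},
\[
(\rho w)'+\frac{k^2g}{\lambda r^2}\rho w=-\rho\,p\,V^r,\qquad p=\frac{k^2g^2}{\lambda r^2}-\lambda-\frac{4g}r+\kappa\rho>0 .
\]
So the line $w=0$ is crossed only clockwise. As $\theta_0<\arctan g$ for small $r$, this inequality holds on $]0,R[$, and $n\leq0$. If $n=0$, then $V^r(R)>0$, and integration from $R$ gives $w>0$ near $R$, contrary to that inequality. Hence $n<0$. $\square$

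\section{Classification of g-modes and p-modes for $l\geq2$}

We shall follow the eigenvalues from $\tau=0$ to $\tau=1$ and show that they do not meet. No lower bound for their distances is used. The reason is instead that solutions of Cowling's system grow more slowly in $r$ than the potentials $r^l$ and $r^{-l-1}$.

{\it In this section $l\geq2$, and $C$ denotes constants which depend only on the equilibrium, and not on $l,\lambda,\tau$.}

\begin{Notation}
A dot means $r\,d/dr$, and $Y\wedge\tilde Y=Y_1\tilde Y_2-Y_2\tilde Y_1$. We put
\begin{gather*}
\alpha=\frac{\mathscr N^2}\lambda,\qquad\beta=\frac{\lambda r^2}{k^2\mathsf c^2},\qquad\sigma=\frac{kg}{\lambda r},\qquad\zeta=\frac{\alpha+\beta}{1+\alpha+\beta},\\
d=\min\Big(1,\frac\lambda k\Big),\quad\varepsilon=\frac{d^2}\lambda=\min\Big(\frac1\lambda,\frac\lambda{k^2}\Big),\quad D=\Big(1+\frac1{\sqrt\lambda}\Big)\Big(1+\frac{\sqrt\lambda}k\Big),\\
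\omega(r,s)=\max\Big\{\Big(\frac rs\Big)^l,\Big(\frac sr\Big)^{l+1}\Big\},\qquad\Gamma(r,s)=\frac l{10}\Big|\int_s^r\zeta(x)\frac{dx}x\Big| .
\end{gather*}
\end{Notation}

Note that $\varepsilon\leq1/k$, $D\leq4\varepsilon^{-1/2}$, $ra=k\alpha/\sigma$, $rb=k\beta\sigma$, and
\begin{equation}\label{gap}
\int_0^Re^{-\Gamma(r,s)/4}k\zeta(s)\frac{ds}s\leq C .
\end{equation}
For $Y=(X,u)=\lambda r(V^r/k,V^h)$ we have $w=u-\sigma X-\phi$, and \eqref{S} reads
\begin{gather}
\dot Y=AY+f\phi,\qquad A=\begin{bmatrix}rb-1&k(1-\beta)\\k(1-\alpha)&ra\end{bmatrix},\quad f=\begin{bmatrix}k\beta\\-ra\end{bmatrix},\label{Y}\\
(r\dot\phi)^{\textstyle\cdot}-rk^2\phi=\frac{\tau\kappa k}\lambda r\rho\,(f\wedge Y-k\beta\phi).\label{Po}
\end{gather}
The trace of $A$ is $-(\log r\rho)^{\textstyle\cdot}$.

\subsection{Growth of solutions of Cowling's system}

\begin{Lemma}\label{U}
Every solution of $\dot Y=AY$ satisfies, for $r,s\in\,]0,R[$,
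\[
\rho(r)|Y(r)|\leq CD\,\omega(r,s)e^{-\Gamma(r,s)}|Y(s)| .
\]
If $r<s$, then $|Y(s)|$ can be replaced by the value at $s$ of
\[
|Y|_-=\Big(\frac{X^2}{1+\beta}+\frac{u^2}{1+\alpha}\Big)^{1/2}.
\]
\end{Lemma}

Proof. Let $|Y|_+$ be the length of $r\rho(\sqrt{1+\alpha}\,X,\sqrt{1+\beta}\,u)$. In the system satisfied by this vector the diagonal coefficients are
\[
-ra+\frac{\dot\alpha}{2(1+\alpha)}\leq\frac{\dot\alpha_+}{2(1+\alpha)},\qquad1-rb+\frac{\dot\beta}{2(1+\beta)}\leq1+\zeta .
\]
Here $\dot\alpha_+=\max(\dot\alpha,0)$, and we used $\dot\beta/\beta\leq2+rb$, which follows from \eqref{eq}. The mean of the two off-diagonal coefficients is
\[
\frac{k(1-\alpha\beta)}{\sqrt{(1+\alpha)(1+\beta)}} .
\]
Its modulus is at most $k\sqrt{1-\zeta}+k\sqrt{\alpha\beta}$, and $k\sqrt{\alpha\beta}=r\mathscr N/\mathsf c$. Since $l\geq2$,
\[
\frac12+\sqrt{\frac14+k^2(1-\zeta)}+\zeta\leq l+1-\Big(\frac{k^2}{2l+1}-1\Big)\zeta\leq l+1-\frac{l\zeta}{10}.
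\]
Estimating the largest eigenvalue of the symmetric part of the system, we obtain
\[
(\log|Y|_+)^{\textstyle\cdot}\leq l+1-\frac{l\zeta}{10}+\frac{\dot\alpha_+}{2(1+\alpha)}+\frac{r\mathscr N}{\mathsf c}.
\]
Now $\int_0^R\mathscr N\mathsf c^{-1}dr<\infty$. For $s<r$, Assumption \ref{A} gives
\[
\exp\int_s^r\frac{\dot\alpha_+}{2(1+\alpha)}\frac{dx}x\leq C\,\frac{1+\lambda^{-1/2}}{\sqrt{1+\alpha(s)}} .
\]
Also $\rho\sqrt{1+\beta}\leq C(1+\sqrt\lambda/k)$. Therefore
\begin{equation}\label{out}
|Y(r)|_+\leq CD\,s\,(r/s)^{l+1}e^{-\Gamma(r,s)}|Y(s)|\qquad(s\leq r),
\end{equation}
which proves the assertion for $s\leq r$. For two solutions, $r\rho\,\tilde Y\wedge Y$ is constant and bounded at each point by $|\tilde Y|_+|Y|_-$. If $r<s$, let $\tilde Y(r)$ be any unit vector and estimate $|\tilde Y(s)|_+$ by \eqref{out}. This gives the remaining assertions. $\square$

\subsection{Estimate of the potential by the displacement}

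The coupling $f$ in \eqref{Y}, \eqref{Po} is not small. We reduce it by a change of the unknown in the region where $\alpha$ or $\beta$ is large. Let $\chi_0$ be $0$ on $[0,1]$, $1$ on $[2,\infty[$ and affine in between. Put
\[
\chi=\max\{\chi_0(\alpha),\chi_0(\beta)\},\qquad h=\chi h_0,\qquad h_0=\begin{cases}(-1/\sigma,0)&(\lambda\leq k),\\(0,1)&(\lambda>k),\end{cases}
\]
and $\hat Y=Y-h\phi$. For $\lambda\leq k$ this subtracts the classical equilibrium tide $V^r=-\phi/g$. We get
\begin{equation}\label{Yh}
\dot{\hat Y}=A\hat Y+v\phi-h\dot\phi,\qquad v=f+Ah-\dot h=(1-\chi)f+\chi v_0-\dot\chi h_0,
\end{equation}
where
\[
v_0=\begin{bmatrix}-1&k\\k&0\end{bmatrix}h_0-\dot h_0,\qquad|h_0|\leq Cd,\quad|v_0|\leq Ckd .
\]

\begin{Lemma}\label{m}
The number
\[
m=d+\sup_{0<r\leq R}\int_0^Re^{-\Gamma(r,s)/4}(|v|+k|h|)(s)\frac{ds}s
\]
satisfies $m\leq Cd\log(1/\varepsilon)$. If \eqref{M} holds and $\lambda\leq k$, then $m\leq Cd\log k$.
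\end{Lemma}

Proof. The total variation of $\chi_0(\alpha)$ is at most $C$ by Assumption \ref{A}. The same holds for $\chi_0(\beta)$, because $(\log\beta)'\geq-C$. So $\dot\chi h_0$ contributes at most $Cd$. Where $\chi>0$ we have $\zeta\geq1/2$, so by \eqref{gap} the same bound holds for $\chi v_0$ and $kh$.

It remains to treat $f$ on $\{\chi<1\}$, where $\alpha,\beta<2$ and hence $\alpha+\beta\leq5\zeta$. If $\lambda>k$, then $d=1$, and we use $k\beta\leq5k\zeta$ and $\int a\,dr\leq C$. If $\lambda\leq k$, then $ra=k\alpha/\sigma\leq Cdk\zeta$, and
\[
\int_{\chi<1}k\beta\frac{ds}s=d\int_{\chi<1}\frac{s\,ds}{\mathsf c^2}\leq Cd\log\frac1\varepsilon,
\]
since $\beta<2$ implies $R-s\geq\varepsilon/C$. Under \eqref{M} there is a constant $\lambda_*>0$ such that $\chi=1$ on $[R/2,R]$ for $\lambda\leq\lambda_*$, and then the logarithm is absent. For $\lambda_*\leq\lambda\leq k$ we have $1/\varepsilon\leq Ck^2$. $\square$\\

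From \eqref{Y} and the value of the trace of $A$,
\[
r\rho\,f\wedge Y=(r\rho\,h\wedge\hat Y)^{\textstyle\cdot}+r\rho\big[v\wedge\hat Y+((v+f)\wedge h)\phi\big],
\]
and $(v+f)\wedge h=\chi(2-\chi)f\wedge h_0+\chi^2v_0\wedge h_0$. So \eqref{Po} becomes
\begin{gather}
(r\dot\phi)^{\textstyle\cdot}-r(k^2-r^2q)\phi=(rF_1)^{\textstyle\cdot}+rF_0,\label{Po2}\\
F_1=\frac{\tau\kappa k}\lambda\rho\,h\wedge\hat Y,\qquad F_0=\frac{\tau\kappa k}\lambda\rho\big[v\wedge\hat Y+\chi^2(v_0\wedge h_0)\phi\big].\nonumber
\end{gather}
Here $q=\tau\kappa\rho(b+\chi(2-\chi)a)/g$ for $\lambda\leq k$, and $q=\tau\kappa\rho(1-\chi)^2b/g$ for $\lambda>k$. In both cases $0\leq q\leq q_0$.

\begin{Lemma}\label{G}
Let $0\leq q\leq q_0$. Let $\phi_\pm$ solve the homogeneous equation \eqref{Po2}, where $\phi_+\sim r^l$ at $0$ and $\phi_-$ has the Cauchy data of $r^{-l-1}$ at $R$. Then
\[
|\phi_+|+|\dot\phi_+|/k\leq Cr^l,\qquad|\phi_-|+|\dot\phi_-|/k\leq Cr^{-l-1},
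\]
and the constant $\mathcal W=r(\dot\phi_+\phi_--\phi_+\dot\phi_-)$ satisfies $|\mathcal W|\geq k/C$.
\end{Lemma}

Proof. The bounds follow by Gronwall's inequality from
\[
\phi_+(r)=r^l-\frac1{2l+1}\int_0^r\big[(r/s)^l-(s/r)^{l+1}\big]q\phi_+s\,ds
\]
and the analogous equation for $\phi_-$. Moreover $\mathcal W=2l+1-\int_0^Rq\phi_+s^{1-l}ds=2l+1+O(1)$, which settles large $l$. For fixed $l$ the functions $r^{-l}\phi_+$ are uniformly Lipschitz, so $\mathcal W$ is continuous on the weak-$*$ compact set $\{0\leq q\leq q_0\}$. If $\mathcal W=0$, then $\phi_+=\mathcal H_l(q\phi_+)$. This is impossible, because $\|q^{1/2}\mathcal H_lq^{1/2}\|\leq3/5$ by Lemma \ref{Schur}. $\square$

\begin{Proposition}\label{key}
There is $\varepsilon_0>0$, depending only on the equilibrium, with the following property. If $\lambda>0$ is an eigenvalue of $\vec L_l^\tau$ and $\varepsilon\leq\varepsilon_0$, then every eigenfunction satisfies
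\begin{equation}\label{K}
d\,\big(|\phi|+|\dot\phi|/k\big)\leq C\sqrt\varepsilon\,(\log\varepsilon)^2\,|Y|\qquad\mbox{at each point of }]0,R].
\end{equation}
Moreover $\lambda$ is simple, $r^{1-l}\vec V$ has no zero on $[0,R]$, and $\Theta(R)-\Theta(+0)\notin\frac\pi2+\pi\mathbb Z$.
\end{Proposition}

Proof. Fix $r_0\in\,]0,R[$ and put
\[
\Omega(r)=\omega(r,r_0)e^{-\Gamma(r,r_0)/2},\quad M_1=\sup\frac{|\phi|+|\dot\phi|/k}\Omega,\quad M_2=\sup\frac{\rho|\hat Y|}\Omega .
\]
Both suprema are finite by Proposition \ref{ODE}. For $s$ between $r_0$ and $r$ we have $\omega(r,s)e^{-\Gamma(r,s)}\Omega(s)=e^{-\Gamma(r,s)/2}\Omega(r)$. Solving \eqref{Yh} from $r_0$ by variation of constants and using Lemma \ref{U}, we get
\begin{equation}\label{M2}
M_2\leq CD\big(|Y(r_0)|+mM_1\big).
\end{equation}

Next put $\psi=\dot\phi-F_1$ and $I_\pm=r(\psi\phi_\pm-\phi\dot\phi_\pm)$. As $F_1$ vanishes near $0$ and at $R$, the boundary conditions and \eqref{Po2} give
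\begin{equation}\label{I}
I_\pm'=F_0\phi_\pm-F_1\dot\phi_\pm,\qquad I_+(0)=0,\quad I_-(R)=0 .
\end{equation}
Also $\mathcal W\phi=\phi_+I_--\phi_-I_+$ and $\mathcal W\psi=\dot\phi_+I_--\dot\phi_-I_+$. By Lemma \ref{G},
\[
|\phi(r)|+\frac{|\psi(r)|}k\leq\frac Ck\int_0^R\frac{|F_0|+k|F_1|}{\omega(s,r)}\,\frac{ds}s .
\]
The triangle inequality for the metric $(l+\frac12-\frac{l\zeta}{20})\,dr/r$ gives $\Omega(s)\leq\omega(s,r)e^{-\Gamma(r,s)/2}\Omega(r)$ for all $r,s$. Furthermore
\[
\frac{|F_0|+k|F_1|}k\leq\frac C\lambda(|v|+k|h|)\rho|\hat Y|+C\varepsilon k\zeta|\phi|,\qquad\frac{|F_1|}k\leq\frac{Cd}\lambda\rho|\hat Y| .
\]
With \eqref{gap} we conclude that
\begin{equation}\label{M1}
M_1\leq C\lambda^{-1}mM_2+C\varepsilon M_1 .
\end{equation}

By Lemma \ref{m}, $Dm^2/\lambda\leq C\sqrt\varepsilon(\log\varepsilon)^2$. So for small $\varepsilon$, \eqref{M2} and \eqref{M1} give $M_1\leq C\lambda^{-1}Dm|Y(r_0)|$. Since $d\leq m$ and $\Omega(r_0)=1$, this proves \eqref{K} at $r_0$, and by continuity at $R$.

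The vector $r^{1-l}\mathbf y$ has no zero on $[0,R]$, by Lemma \ref{ends}. By \eqref{K} the same is true of $r^{1-l}\vec V$. In particular the coordinate $C_1$ is injective on the eigenspace, so $\lambda$ is simple.

As $\vec V$ starts in the direction $(l,1)$, the relation $\Theta(R)-\Theta(+0)\in\frac\pi2+\pi\mathbb Z$ would mean $kX=-(l+1)u$ at $R$. Then $w(R)=0$ gives $d|\phi|=d(|u|+\sigma|X|)\geq|Y|/C$ at $R$. This contradicts \eqref{K} for small $\varepsilon$. $\square$

\subsection{The classification}

\begin{Theorem}\label{Th2}
Suppose Assumption \ref{A}. There is a constant $\Lambda$, depending only on the equilibrium, such that for every $l\geq2$ the following holds. The non-zero spectrum of $\vec L_l$ consists of positive eigenvalues. Counted with multiplicity, they can be numbered as
\[
\cdots\leq\lambda_{l,-1}\leq\lambda_{l,0}\leq\lambda_{l,1}\leq\cdots
\]
in such a way that:

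1) $\lambda_{l,n}\to0$ as $n\to-\infty$ (g-modes), and $\lambda_{l,n}\to+\infty$ as $n\to+\infty$ (p-modes).

2) If $\lambda_{l,n}<l(l+1)/\Lambda$ or $\lambda_{l,n}>\Lambda$, then $\lambda_{l,n}$ is simple and its eigenfunction has order $n$.

3) If \eqref{M} holds, the eigenfunctions in 2) also satisfy $\mathrm{ind}\,\vec V=n$.

Only finitely many pairs $(l,n)$ are not covered by 2), and none of them has $l(l+1)>\Lambda^2$.
\end{Theorem}

Proof. The family $\vec L_l^\tau$ is self-adjoint and affine in $\tau$ with bounded derivative. Hence near an isolated eigenvalue of finite multiplicity, its eigenvalues and orthonormal eigenfunctions can be chosen analytic in $\tau$ \cite[Chapter VII, Section 3]{Ka}. By Lemma \ref{ess} this applies to all positive eigenvalues. Along a branch $\mu(\tau)$ we have $d\mu/d\tau=-W[\vec V]$, so Lemma \ref{Schur} gives
\[
0\leq-\frac{d\mu}{d\tau}\leq\frac{\mu}{\frac53-\tau}.
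\]
Thus no branch reaches $0$ or $\infty$, and each continues over $[0,1]$. By Proposition \ref{Cow} the positive spectrum, with multiplicity, is given by branches $\mu_n$, $n\in\mathbb Z$, with
\begin{equation}\label{br}
\tfrac25\lambda_{l,n}^0\leq\mu_n(1)\leq\mu_n(\tau)\leq\mu_n(0)=\lambda^0_{l,n}.
\end{equation}

Take $\Lambda\geq5/(2\varepsilon_0)$. If $\mu_n(1)<k^2/\Lambda$ or $\mu_n(1)>\Lambda$, then Proposition \ref{key} applies along the whole branch. Such a branch meets no other, so it keeps its place in the ordering, and we put $\lambda_{l,n}=\mu_n(1)$. The remaining values, finitely many, are arranged increasingly. This gives 1).

On such a branch normalize the eigenfunction by $C_1=1$. Then $C_2$ is bounded by \eqref{K}, and hence continuous in $\tau$ by simplicity. By Lemma \ref{ends}, $r^{1-l}\vec V$ is continuous in $\tau$, uniformly on $[0,R]$. So $\Theta(R)-\Theta(+0)$ is continuous and avoids $\frac\pi2+\pi\mathbb Z$. The order therefore keeps its initial value $n$. This proves 2), and the last sentence of the theorem follows from 1).

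To prove 3), let $\tau=1$ and take $\Theta(+0)=\arctan(k/l)\in\,]\pi/4,\pi/3[$. We may enlarge $\Lambda$, and $\varepsilon<1/\Lambda$. Recall that $u-\sigma X=\phi$ at $R$.

Let $\lambda>k$. Then $0<\sigma\leq C$, and by \eqref{K} $\Theta(R)$ is arbitrarily close to $\arctan\sigma(R)+\pi\mathbb Z$ for large $\Lambda$. Since the order is $n$, it is close to $\arctan\sigma(R)+n\pi$. So the index is $n$.

Let $\lambda\leq k$. It suffices to show $|\phi(R)|<|u(R)|$. Indeed, then $Xu>0$ at $R$, and the index equals the order. We repeat the proof of Proposition \ref{key} with $r_0=R$, using the last assertion of Lemma \ref{U}. As $s\to R$,
\[
D|\hat Y(s)|_-\to\frac{D|u(R)|}{\sqrt{1+\alpha(R)}}\leq C|u(R)|
\]
by \eqref{M}. So \eqref{M2} is replaced by $M_2\leq C|u(R)|+CDmM_1$, while \eqref{M1} is unchanged. Thus $u(R)\neq0$. Taking $u(R)=1$, we get from Lemma \ref{m}
\[
M_2\leq C,\qquad|\phi(R)|\leq M_1\leq Cm/\lambda\leq C\frac{\log k}k .
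\]
This settles large $l$.

For each of the remaining $l$ we show that $\phi(R)=-\phi_-(R)I_+(R)/\mathcal W$ tends to $0$ as $\lambda\to0$. Compute $I_+(R)$ by integrating \eqref{I}. The term of $F_0$ containing $\phi$ contributes $O(\lambda)$. The other terms contribute at most $Ce^{-\Gamma(\delta,R)/4}$ over $]0,\delta[$, and $\Gamma(\delta,R)\to\frac l{10}\log(R/\delta)$ by \eqref{M}. On $[\delta,R]$, for small $\lambda$, we have $\chi=1$, so $h/\lambda$ and $v/\lambda$ do not depend on $\lambda$. There $\phi_+,\dot\phi_+$ are bounded and uniformly Lipschitz, and $\rho\hat Y$ is bounded. Hence it is enough to show that $\hat Y=(\hat X,u)\to0$ in distributions on $]0,R[$. On compact subsets $\hat Y$ is bounded, and \eqref{Yh} gives
\[
k\mathscr N^2\hat X=-\lambda\dot u+O(\lambda),\qquad ku=\dot{\hat X}-(rb-1)\hat X+O(\lambda).
\]
The first relation shows $\hat X\rightharpoonup0$, and then the second shows $u\rightharpoonup0$. $\square$\\

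{\bf Historical Remarks}\\

The division into g-, f- and p-modes, here $n<0$, $n=0$ and $n>0$, is due to Cowling \cite{C}. Switching on the perturbation of the potential by a parameter is a known device in astrophysics, used for instance in \cite{CG} to follow dipolar modes. The identity $\mathcal H_1(q_0g)=g$ behind Lemma \ref{Schur} expresses translation invariance. It belongs, like the substitution $\phi=-gZ$ below, to Clairaut's theory of figures. That substitution appears in \cite[Section 4.2]{M}, where it is credited to N. R. Lebovitz. The new ingredient above is the pointwise estimate \eqref{K}, uniform in $l$ and $\lambda$.

\section{Existence of double eigenvalues}

\begin{Theorem}\label{Th3}
Let $6/5<\gamma<2$ and $\epsilon>0$, and let $l_1,\dots,l_N\geq2$ be integers, not necessarily distinct. There is an admissible equilibrium satisfying \eqref{M}, with $S$ analytic in $r^2$ and $|S|<\epsilon$, and there are distinct positive numbers $\lambda_1,\dots,\lambda_N$, such that $\lambda_j$ is a double eigenvalue of $\vec L_{l_j}$. Both labels of $\lambda_j$ in the numbering constructed for Theorem \ref{Th2} are negative.
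\end{Theorem}

We shall trap two modes at two thin stratified layers, separated by three stronger layers. They interact through the fluid and through gravitation, and we make the two interactions cancel. Throughout this section $\tau=1$ and $l\geq2$.

\subsection{A criterion}

For a non-increasing function $\vartheta(r)$ with values in $[1-\epsilon_1,1]$, solve
\[
H'=-\vartheta g,\quad H(0)=\nu+1,\quad\varpi=\Big(\frac{\max(H,0)}{\nu+1}\Big)^\nu,\quad g=\frac\kappa{r^2}\int_0^r\vartheta\varpi s^2ds .
\]
This is an equilibrium with $\rho=\vartheta\varpi$, $P=\varpi^\gamma$ and $S=-\gamma\mathsf C_V\log\vartheta$. For $\vartheta\equiv1$ it is the Lane-Emden star of index $\nu<5$, which has a finite radius $R_0$. By Gronwall's inequality we can fix $\epsilon_1$ so small that always $R\in\,]\frac34R_0,2R_0[$ and $|S|<\epsilon$. Then $\min(g/r)$ has a positive lower bound independent of $\vartheta$.

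We call $\vartheta$ a profile if it is $C^1$ on $[0,R_0/4]\cup[R_0/2,2R_0]$. Profiles are given the topology of $C^1$ convergence on this set and $L^1$ convergence in between. The quantities $R$, $H$, $g/r$ depend continuously on the profile. If $\vartheta$ is a smooth function of $r^2$, the equilibrium is admissible. Indeed, interior smoothness follows from $\mathrm{div}(\vartheta^{-1}\nabla H)=-\kappa\rho$, and $\rho\in C^{1,\alpha_0}$ gives $H,\Phi\in C^{3,\alpha_0}$ up to the surface. The sign conditions follow from $H'=-\vartheta g$ and $\vartheta'\leq0$.

Introduce the variables
\[
Z=-\phi/g,\quad y=r^2\varpi(V^r-Z),\quad z=\vartheta rV^h,\quad F=r^2g^2Z'-\kappa\lambda r^2\varpi z .
\]
By \eqref{Sb}, $g\,\delta\rho=\rho'\phi-\lambda(\varpi z)'+\lambda\rho V^r$. Using this and $(r^2g')'-2g=\kappa r^2\rho'$, we transform \eqref{S} into
\begin{equation}\label{Z}
\begin{split}
y'&=\frac\varpi\vartheta\Big(k^2-\frac{\lambda r^2}{\mathsf c^2}\Big)z-\varpi(r^2Z)',\\
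z'&=\frac{\vartheta+\vartheta'g/\lambda}{r^2\varpi}\,y+\vartheta Z,\\
r^2g^2Z'&=F+\kappa\lambda r^2\varpi z,\\
F'&=(k^2-2)g^2Z-\kappa\lambda(2r\varpi z+\vartheta y+r^2\rho Z).
\end{split}
\end{equation}
If $z$ is replaced by $\hat z=z-\vartheta gy/(\lambda r^2\varpi)$, the derivative $\vartheta'$ disappears from the system. In this form it makes sense for every profile, and its fundamental matrix on $[R_0/4,R_0/2]$ is continuous in the profile. So are the planes $\mathcal S_0$ and $\mathcal S_R$, by \eqref{V0} and \eqref{VR}. For the latter, use $R-r$ as variable and note that $H/(R-r)$ is the mean of $\vartheta g$ over $[r,R]$. On $\mathcal S_R$, $z$ is bounded and
\begin{equation}\label{bc}
y(R)=0,\qquad F(R)=-(l-1)Rg(R)^2Z(R).
\end{equation}

Fix $\lambda>0$ and two points $s_1<s_2$ of $]R_0/4,R_0/2[$. Prescribe $y(s_1),y(s_2)$, and look for a solution on the three complementary intervals which belongs to $\mathcal S_0$ on the first and to $\mathcal S_R$ on the last, with $y,Z,F$ continuous. These are 8 linear equations for 8 unknowns. When they are uniquely solvable, define the $2\times2$ matrix $\mathbf M$ by
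\[
\mathbf M\,(y(s_1),y(s_2))^\top=-([\hat z](s_1),[\hat z](s_2))^\top,
\]
where $[\,\cdot\,]$ denotes the jump. It is defined and continuous on an open set of profiles. It is also symmetric. Indeed, for two solutions the expression $\kappa\lambda(y_1\hat z_2-\hat z_1y_2)-(Z_1F_2-F_1Z_2)$ is constant on each interval and vanishes at $0$ and $R$. By Proposition \ref{ODE}, {\it if the equilibrium is admissible and $M_{11}=M_{12}=M_{22}=0$, then $\lambda$ is a double eigenvalue.}

\subsection{Piecewise isentropic stars}

Let $r_1<\dots<r_n$ be points of $]R_0/4,R_0/2[$, and put $r_0=0$, $r_{n+1}=R$. Let $\vartheta$ be a step profile which drops by $\Delta_i\geq0$ at $r_i$. Consider the same problem with $y$ prescribed at all of $r_1,\dots,r_n$, and let $\mathbf K$ be the matrix sending $(y(r_i))_i$ to $(-[z](r_i))_i$. Then $(-[\hat z](r_i))_i$ is given by the matrix
\begin{equation}\label{KN}
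\mathbf K-\mathbf N,\qquad\mathbf N=\mathrm{diag}(c_i\Delta_i/\lambda),\qquad c_i=\frac g{r^2\varpi}\Big|_{r=r_i}.
\end{equation}
Since $a=0$ on each interval, \eqref{Z}, \eqref{V0} and \eqref{VR} are now analytic in $\lambda$ at $\lambda=0$ too.

\begin{Lemma}\label{step}
For small $|\lambda|$, locally uniformly in $(\Delta_i)$, the problem is uniquely solvable and $\mathbf K=\mathbf T(\vartheta)+\lambda\mathbf E(\lambda,\vartheta)$ with continuous $\mathbf T,\mathbf E$. The matrix $\mathbf T$ is tridiagonal, with $T_{ii}>0$ and $T_{i,i\pm1}<0$. If $j\geq i+2$ and $\Delta_i=\Delta_j=0$, then $E_{ij}(0,\vartheta)<0$.
\end{Lemma}

Proof. For $\lambda=0$, $Z$ solves Clairaut's equation
\begin{equation}\label{Cl}
(r^2g^2Z')'=(k^2-2)g^2Z .
\end{equation}
Let $Z_+\sim r^{l-1}$ be the solution regular at $0$, and $Z_-$ the solution with $Z_-(R)=1$ satisfying the second condition of \eqref{bc}. Both are positive, and $Z_+'>0>Z_-'$. So the constant $\mathcal W_0=r^2g^2(Z_+'Z_--Z_+Z_-')$ is positive, and the boundary conditions force $Z=0$. Then
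\[
y'=\frac{k^2\varpi}\vartheta z,\qquad z'=\frac\vartheta{r^2\varpi}y .
\]
For a non-trivial solution $yz$ is strictly increasing, and the boundary conditions make it vanish at $0$ and $R$. This gives uniqueness, and hence solvability, for $\lambda=0$ and so for small $|\lambda|$.

Let $(y_i,z_i)$ be the solution for $\lambda=0$ with $y_i(r_j)=\delta_{ij}$. It vanishes outside $[r_{i-1},r_{i+1}]$. Inside, $y_i>0$, with $z_i>0$ to the left of $r_i$ and $z_i<0$ to the right. The one-sided limits of $z_i$ at the neighbouring points $r_{i\pm1}\in\,]0,R[$ are non-zero, since $y_i$ vanishes there. This proves the assertions on $\mathbf T$.

Put
\[
\mathfrak m_i(Z)=\int_0^R\big[\varpi z_i(r^2Z)'+\vartheta y_iZ\big]dr .
\]
Let a tilde denote the $\lambda$-derivative at $0$ of the solution with the $j$-th unit vector as data. The last two equations of \eqref{Z} give
\[
(\tilde FZ_--r^2g^2Z_-'\tilde Z)'=-\kappa\big[\varpi z_j(r^2Z_-)'+\vartheta y_jZ_-\big].
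\]
On $]0,r_{j-1}]$, $\tilde Z$ is a multiple of $Z_+$. Integration up to $R$ shows that $\tilde Z=\kappa\mathfrak m_j(Z_-)Z_+/\mathcal W_0$ there. On the support of $y_i$ the first two equations give
\[
(\tilde yz_i-\tilde zy_i)'=-\varpi z_i(r^2\tilde Z)'-\vartheta y_i\tilde Z .
\]
Since $\tilde y$ vanishes at all the points $r_1,\dots,r_n$, we obtain
\[
E_{ij}(0,\vartheta)=-[\tilde z](r_i)=\mathfrak m_i(\tilde Z)=\frac\kappa{\mathcal W_0}\mathfrak m_i(Z_+)\mathfrak m_j(Z_-).
\]
Now \eqref{Cl} can be written as $(r^2Z)''-k^2Z=6rJZ'$, where $J=1-\kappa\rho r/(3g)>0$. As $\vartheta$ is constant on $]r_{i-1},r_{i+1}[$ and $\varpi z_i=\vartheta y_i'/k^2$, integration by parts gives
\[
\mathfrak m_i(Z_+)=-\frac6{k^2}\int_0^R\vartheta rJy_iZ_+'\,dr<0 .
\]
In the same way $\mathfrak m_j(Z_-)>0$. $\square$

\subsection{Proof of Theorem \ref{Th3}}

We use the Poincar\'e-Miranda theorem \cite{Mi}: a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$-th component is positive on one of the two $i$-th faces and negative on the other. We call this hypothesis the sign condition.

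By induction on $j$ we construct a continuous family of step profiles over a box in $\mathbb R^{3j}$, with positive drops at $5j$ fixed points. We also construct numbers $\lambda_1>\dots>\lambda_j>0$ and matrices $\mathbf M^{(i)}$, belonging to $(l_i,\lambda_i)$, whose $3j$ entries $M^{(i)}_{11},M^{(i)}_{12},M^{(i)}_{22}$ satisfy the sign condition. For $j=0$ the family is $\vartheta\equiv1$.

Given the family for $j-1$, take $l=l_j$. Choose five new points of $]R_0/4,R_0/2[$ to the right of the old ones, and label them $1,\dots,5$ from left to right. For $(p_1,p_2,p_3)\in[1/B,B]^3$ and small $\delta>0$ put
\[
\lambda=\delta^3,\qquad\Delta_1=p_1\delta^3,\qquad\Delta_2=\Delta_3=\Delta_4=p_2\delta^2,\qquad\Delta_5=p_3\delta^3 .
\]
Let $\mathcal O=\{1,5\}$, and let $\mathcal I$ consist of $2,3,4$ and the old points. The diagonal entries of $\mathbf N_{\mathcal{II}}$ are at least a positive constant times $1/\delta$, so $(\mathbf N-\mathbf K)_{\mathcal{II}}$ has an inverse of size $O(\delta)$. Hence the matrix $\mathbf M$ for the points $1$ and $5$ is defined, and by \eqref{KN}
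\[
\mathbf M=(\mathbf K-\mathbf N)_{\mathcal{OO}}+\mathbf K_{\mathcal{OI}}\big((\mathbf N-\mathbf K)_{\mathcal{II}}\big)^{-1}\mathbf K_{\mathcal{IO}} .
\]
Replacing $\mathbf K$ by $\mathbf T$ in the last term causes an error $O(\delta^4)$. Since $\mathbf T$ is tridiagonal, the upper right entry of that term then equals $T_{12}T_{23}T_{34}T_{45}$ divided by the determinant of the block of $\mathbf N-\mathbf T$ on $\{2,3,4\}$. Therefore, as $\delta\to0$,
\begin{gather*}
M_{11}\to T_{11}-c_1p_1,\qquad M_{22}\to T_{55}-c_5p_3,\\
\delta^{-3}M_{12}\to E_{15}+\frac{T_{12}T_{23}T_{34}T_{45}}{c_2c_3c_4\,p_2^3},
\end{gather*}
uniformly in all parameters. The limits are evaluated at $\lambda=0$ and at the old profile.

By Lemma \ref{step}, the numbers $T_{11}$, $T_{55}$, $T_{12}T_{23}T_{34}T_{45}$ and $-E_{15}$ are positive on the compact old family. So for large $B$ the limits of $M_{11}$, $\delta^{-3}M_{12}$, $M_{22}$ satisfy the sign condition in $p_1$, $p_2$, $p_3$ respectively. Fix such a $B$, and then a small $\delta$. The new entries satisfy the sign condition, and the old ones keep it by continuity. We also take $\delta$ so small that $\vartheta>1-\epsilon_1$, that $\lambda_j=\delta^3$ is below the earlier $\lambda_i$, and that $\lambda_j<\frac25\min(g/r)$ for all profiles. This completes the induction.

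Finally, replace each member of the $N$-th family by
\[
\vartheta(r)=1-\sum_i\frac{\Delta_i}2\Big(1+\tanh\frac{r^2-r_i^2}{\delta'}\Big).
\]
As $\delta'\to0$ these profiles converge to the step profiles, uniformly over the box. So the sign condition holds for a small $\delta'>0$, and at some point of the box $\mathbf M^{(1)}=\dots=\mathbf M^{(N)}=0$. This $\vartheta$ is analytic in $r^2$, and $-\vartheta'/r>0$ on $[0,R]$. Hence the equilibrium is admissible and satisfies \eqref{M}, and each $\lambda_j$ is a double eigenvalue of $\vec L_{l_j}$. By \eqref{br} and Proposition \ref{Cow}, eigenvalues with labels $n\geq0$ exceed $\frac25\min(g/r)$. So the labels of $\lambda_j$ are negative. $\square$

\begin{Remark}
Thus the number of exceptions in Theorem \ref{Th2} is finite for each star, but has no bound independent of the star, and $l=1$ is the only non-radial degree which is always free of them. We have not decided whether the number stays finite when $\mathscr N^2$ changes sign, or when several stratified zones are separated by isentropic ones.
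\end{Remark}

\begin{thebibliography}{99}
\bibitem{B} H. R. Beyer, The spectrum of adiabatic stellar oscillations, J. Math. Phys., 36 (1995), 4792--4814.
\bibitem{CG} J. Christensen-Dalsgaard and D. O. Gough, On the dipolar f mode of stellar oscillation, Mon. Not. R. Astron. Soc., 326 (2001), 1115--1121.
\bibitem{C} T. G. Cowling, The non-radial oscillations of polytropic stars, Mon. Not. R. Astron. Soc., 101 (1941), 367--375.
\bibitem{Ea} M. S. P. Eastham, The Asymptotic Solution of Linear Differential Systems, Oxford University Press, 1989.
\bibitem{E} C. Eckart, Hydrodynamics of Oceans and Atmospheres, Pergamon Press, 1960.
\bibitem{GS} M. Gabriel and R. Scuflaire, Properties of non-radial stellar oscillations, Acta Astron., 29 (1979), 135--149.
\bibitem{HC} S. Hekker and J. Christensen-Dalsgaard, Giant star seismology, Astron. Astrophys. Rev., 25 (2017), 1; arXiv:1609.07487.
\bibitem{IST} O. O. Ibrogimov, P. Siegl and C. Tretter, Analysis of the essential spectrum of singular matrix differential operators, J. Differential Equations, 260 (2016), 3881--3926.
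\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\bibitem{LWZ} Z. Lin, Y. Wang and H. Zhu, Stability of non-isentropic gaseous stars, arXiv:2609.14250.
\bibitem{M} T. Makino, On linear adiabatic perturbations of spherically symmetric gaseous stars governed by the Euler-Poisson equations, Kyoto J. Math., 63 (2023), 353--420; arXiv:1902.03675.
\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, Boll. Un. Mat. Ital. (2), 3 (1940), 5--7.
\bibitem{O} Y. Osaki, Nonradial oscillations of a 10 solar mass star in the main-sequence stage, Publ. Astron. Soc. Japan, 27 (1975), 237--258.
\bibitem{Sc} R. Scuflaire, The non radial oscillations of condensed polytropes, Astron. Astrophys., 36 (1974), 107--111.
\bibitem{T05} M. Takata, Momentum conservation and mode classification of the dipolar oscillations of stars, Publ. Astron. Soc. Japan, 57 (2005), 375--389.
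\bibitem{T06} M. Takata, Analysis of adiabatic dipolar oscillations of stars, Publ. Astron. Soc. Japan, 58 (2006), 893--908.
\bibitem{T12} M. Takata, Mode classification of linear adiabatic oscillations of spherically symmetric stars, Publ. Astron. Soc. Japan, 64 (2012), 66.
\end{thebibliography}

\end{document}
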